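\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\allowdisplaybreaks

\title[Vlasov-Navier-Stokes equations]{A short proof of the large-time asymptotics of periodic two-dimensional Vlasov-Navier-Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danchin and Shou proved that finite-energy solutions of the Vlasov-Navier-Stokes equations on a two-dimensional torus align at an algebraic rate. They also proved exponential convergence to a monokinetic state when the initial distribution function is small, however large the fluid velocity. We give a short and elementary proof of these theorems, for constant and for variable fluid density. The main point is that no Lipschitz bound on the velocity is needed: we control the particle density through the diameters of the level sets of the distribution function, and for this the enstrophy estimate is enough. The algebraic rate comes from a Fourier cut-off adapted to the size of the distribution function.
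\end{abstract}

\maketitle

\section{Introduction}

This note concerns a cloud of particles carried by a viscous incompressible fluid in a flat torus $\T^2$. When the fluid has constant density, the distribution function $f(t,x,v)\geq0$, with $(x,v)\in\T^2\times\R^2$, the fluid velocity $u(t,x)$ and the pressure $P(t,x)$ obey
\begin{equation}\label{VNS}
\left\{\begin{aligned}
&f_t+v\cdot\nabla_xf+\Div_v((u-v)f)=0,\\
&u_t+u\cdot\nabla u-\Delta u+\nabla P=F,\qquad \Div u=0.
\end{aligned}\right.
\end{equation}
The Brinkman force $F$ is given by
$$
F:=\int_{\R^2}(v-u)f\,dv=j_f-n_fu,\qquad n_f:=\int_{\R^2}f\,dv,\qquad j_f:=\int_{\R^2}vf\,dv.
$$
Smooth solutions conserve the mass $\cM_0:=\int n_f$ and the momentum $\int(u+j_f)$. They also satisfy $\cE'=-\cD$, where
$$
\cE:=\frac12\int|u|^2+\frac12\iint|v|^2f,\qquad \cD:=\int|\nabla u|^2+\iint|u-v|^2f.
$$
Global weak solutions on the torus were built in \cite{BDGM}. Their uniqueness in dimension two is due to Han-Kwan, Miot, Moussa and Moyano \cite[Theorem 1 and Remark 2]{HM3}:

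\begin{theorem}\label{th:uniq}
Assume that
\begin{equation}\label{data}
u_0\in L^2,\quad \Div u_0=0,\quad f_0\geq0,\quad (1+|v|^q)f_0\in L^\infty_{x,v}\ \text{ for some }q>4.
\end{equation}
Then \eqref{VNS} has at most one distributional solution with data $(f_0,u_0)$ such that, on bounded time intervals, $u\in L^\infty_tL^2\cap L^2_tH^1$, $u_t\in L^2_tH^{-1}$, $f\in L^\infty_t(L^1_{x,v}\cap L^\infty_{x,v})$ and $j_f,\,n_fu\in L^1_{t,x}$.
\end{theorem}

For large times, Choi and Kwon \cite{CK} introduced a modulated energy, which decays exponentially as long as $n_f$ stays bounded. Han-Kwan, Moussa and Moyano \cite{HMM} proved this bound for data close to equilibrium. They used a change of variables in velocity which is legitimate when $\int\|\nabla u\|_{L^\infty}dt$ is small. More recently, multiphase formulations have given another approach near monokinetic states \cite{BEH,Le}. Arbitrarily large fluid velocities on $\T^2$ were treated by Danchin and Shou \cite{DS}, who obtained an algebraic rate for all data and an exponential rate for small $f_0$.

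The results of \cite{DS} also cover a fluid with variable density $\rho(t,x)\geq0$:
\begin{equation}\label{IVNS}
\left\{\begin{aligned}
&f_t+v\cdot\nabla_xf+\Div_v((u-v)f)=0,\\
&\rho_t+\Div(\rho u)=0,\\
&(\rho u)_t+\Div(\rho u\otimes u)-\Delta u+\nabla P=F,\qquad \Div u=0.
\end{aligned}\right.
\end{equation}
Earlier work on inhomogeneous models includes \cite{CK,WY}.

Our aim is to give a simpler proof of all four theorems of \cite{DS}. We know of no proof of them other than the original one. The only result on \eqref{VNS} or \eqref{IVNS} that we quote is Theorem \ref{th:uniq}, and, as in \cite{DS}, it serves only for uniqueness.

\medbreak\noindent{\bf Notation.}
Unless a domain is shown, $\int$ and $\iint$ are integrals over $\T^2$ and $\T^2\times\R^2$. We write $\langle\cdot\rangle$ for the average on $\T^2$, and set $\dot u:=u_t+u\cdot\nabla u$, $\log_+:=\max(\log,0)$ and $\|u\|_{H^2}^2:=\|u\|_{L^2}^2+\|\Delta u\|_{L^2}^2$. For measures of equal mass, $W_1(\mu,\nu)$ is the supremum of $\int\psi\,d(\mu-\nu)$ over $1$-Lipschitz functions $\psi$ on phase space. The positive constants $c,C$ depend only on $\T^2$. The constant implicit in $\lesssim$ may also depend on the parameters $B,\rho_*,\rho^*$ of Theorems \ref{th:exp} and \ref{th:exp:in}, but never on time or on the approximation.

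\section{Main results}

\subsection{The homogeneous case}

The energy seen from a frame moving with velocity $a\in\R^2$ is
$$
\cE_a:=\frac12\int|u-a|^2+\frac12\iint|v-a|^2f.
$$
This quadratic function of $a$ is smallest when $a$ is the total momentum divided by the total mass, a ratio which does not depend on time. We therefore define the \emph{modulated energy} by
\begin{equation}\label{H}
\cH:=\min_{a\in\R^2}\cE_a=\cE_{u_\infty},\qquad u_\infty:=\frac{\langle u_0+j_{f_0}\rangle}{1+\langle n_{f_0}\rangle},
\end{equation}
and set $\cH_0:=\cH(0)$. This is the functional of \cite{CK,DS}. Indeed, expanding $\cE_a$ around the mean velocities $\langle u\rangle$ and $\bar v:=\langle j_f\rangle/\langle n_f\rangle$ and then minimizing in $a$ gives
$$
\cH=\frac12\int|u-\langle u\rangle|^2+\frac12\iint|v-\bar v|^2f+\frac12\,\frac{\cM_0}{1+\langle n_f\rangle}\,|\langle u\rangle-\bar v|^2.
$$

\begin{theorem}\label{th:alg}
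Under \eqref{data}, System \eqref{VNS} has a unique global weak solution. For all $t\geq0$,
\begin{equation}\label{alg}
\cH(t)=\frac12\|u(t)-u_\infty\|_{L^2}^2+\frac12\||v-u_\infty|^2f(t)\|_{L^1_{x,v}}\leq\Bigl(1+\frac{\cM_0t}{A_0}\Bigr)^{-c/\cM_0}\cH_0,
\end{equation}
where $A_0:=1+\cH_0+\cM_0+\|f_0\log_+f_0\|_{L^1_{x,v}}$. If $\cM_0=0$, the factor of $\cH_0$ is read as $e^{-ct/A_0}$.
\end{theorem}

\begin{theorem}\label{th:exp}
There is $\lambda>0$, depending only on $\T^2$, with the following property. For all $q>4$ and $B>0$ there is $\alpha=\alpha(\T^2,q,B)\in(0,1]$ such that, if \eqref{data} holds and
\begin{equation}\label{small}
\cH_0+\||v-u_\infty|^qf_0\|_{L^\infty_{x,v}}\leq B,\qquad\|f_0\|_{L^\infty_{x,v}}\leq\alpha,
\end{equation}
then $n_f\leq1$ at all times and, for all $t\geq1$,
\begin{multline}\label{exp}
\cH(t)+\||v-u_\infty|^2f(t)\|_{L^1_{x,v}}+\|u(t)-u_\infty\|_{H^2}+\|\dot u(t)\|_{L^2}+\|\nabla P(t)\|_{L^2}\\
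+\|n_f(t)-n_\infty(\cdot-tu_\infty)\|_{\dot H^{-1}}+W_1\bigl(f(t),n_\infty(\cdot-tu_\infty)\otimes\delta_{v=u_\infty}\bigr)\lesssim e^{-\lambda t}.
\end{multline}
The profile satisfies $0\leq n_\infty\leq1$ and is given by
\begin{equation}\label{ninf}
n_\infty(x):=n_{f_0}(x)-\Div_x\int_0^\infty\!\!\int_{\R^2}(v-u_\infty)f(s,x+su_\infty,v)\,dv\,ds.
\end{equation}
\end{theorem}

These statements contain \cite[Theorems 2.1 and 2.2]{DS}. The quantity estimated in the first of those theorems is at most $3\cH$, and $f_0\log_+f_0\leq|f_0\log f_0|$. For the second, take $B=1+\cH_0+2^q(\|(|v|^3+|v|^q)f_0\|_{L^\infty_{x,v}}+|u_\infty|^q)$. The rate stated there is at most $1/C_1$, and we may choose their constant $C_1$ to be $1/\lambda$.

\smallbreak
Let us describe what is borrowed and what is different.

For Theorem \ref{th:alg} we keep the observation of \cite{DS} that the entropy grows only linearly in time. In \cite{DS}, following \cite{GJV}, it is converted into a bound on $n_f\log n_f$ and combined with Trudinger's inequality. We stay in phase space and cut the Fourier series of $u$ at a frequency which depends on the value of $f$. With a single cut-off, this splitting is the device of Brezis and Gallou\"et \cite{BG}, also used in \cite[Appendix B]{DS}.

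The main simplification concerns Theorem \ref{th:exp}. As in \cite{HMM,DS}, we bound $n_f$ by a continuity argument, and as in \cite{DS} the smallness of $f_0$ pays for an initial time interval. Both papers estimate the Jacobian of the flow, and so need a Lipschitz bound on $u$. Most of the work in \cite{DS} goes into that bound. It involves three levels of energy functionals, Hardy-BMO duality, Stokes estimates in Lorentz spaces and the algebraic decay, within a bootstrap on four quantities.

The Jacobian is more than one needs. Since $f$ has height $e^{2t}$, it is enough that the level sets of $f(t,x,\cdot)$ have \emph{diameter} $O(e^{-t})$. For this, two characteristics need only be compared down to the distance $e^{-s}$ at time $s$. Above that scale, a field in $H^2(\T^2)$ is Lipschitz up to a factor $\sqrt{1+s}$, which the exponential decay absorbs. The argument thus closes on $n_f$ alone:
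$$
n_f\leq1\quad\Longrightarrow\quad\int_0^T(e^{2\lambda t}-1)\|u\|_{H^2}^2\,dt\leq C\cH_0\quad\Longrightarrow\quad n_f\leq\frac12.
$$
The first implication consists of the energy and enstrophy identities, and the second is Lemma \ref{lem:V}. The pointwise decay in $H^2$ is proved afterwards and plays no part in the bootstrap.

Estimating the diameter of a velocity support by comparing two characteristics is classical for the Vlasov-Maxwell system, see \cite{GS} and \cite[Lemma 2.3]{WeY}. Log-Lipschitz regularity has been used for \eqref{VNS} to define characteristics and prove uniqueness \cite{HM3,D}. Our contribution is to combine the two, at the scale $e^{-s}$, into a bound that is uniform in time.

\subsection{The inhomogeneous case}

For \eqref{IVNS} we set
$$
\bE_a:=\frac12\int\rho|u-a|^2+\frac12\iint|v-a|^2f,\qquad\bH:=\min_{a\in\R^2}\bE_a=\bE_{\bar u_\infty},\qquad\bar u_\infty:=\frac{\langle\rho_0u_0+j_{f_0}\rangle}{\langle\rho_0+n_{f_0}\rangle}.
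$$
We write $\bE$ for the energy, which corresponds to $a=0$, and $\bH_0:=\bH(0)$. The same expansion as above shows that $\bH$ is the modulated energy of \cite{DS}.

\begin{theorem}\label{th:alg:in}
Let $0\leq\rho_0\in L^\infty$ with $\rho_0\not\equiv0$, let $u_0\in L^2$ be divergence free, and let $0\leq f_0\in L^\infty_{x,v}$ with $(1+|v|^2)f_0\in L^1_{x,v}$. Then \eqref{IVNS} has a global weak solution such that, for all $t\geq0$,
$$
\bE(t)+\int_0^t\cD\,ds\leq\bE(0)\qquad\text{and}\qquad\bH(t)\leq\Bigl(1+\frac{\cM_0t}{\mathbf A_0}\Bigr)^{-c/\cM_0}\bH_0,
$$
where $\mathbf A_0:=1+\bH_0+\cM_0+\|\rho_0\|_{L^\infty}+\|f_0\log_+f_0\|_{L^1_{x,v}}$.
\end{theorem}

\begin{theorem}\label{th:exp:in}
If $0<\rho_*\leq\rho_0\leq\rho^*$, then Theorem \ref{th:exp} holds for the solution of Theorem \ref{th:alg:in}, with $(\bH,\bar u_\infty)$ in place of $(\cH,u_\infty)$, with $\lambda=c/(1+\rho^*)$, and with $\alpha=\alpha(\T^2,q,B,\rho_*,\rho^*)$. Moreover, $\|\rho(t)-\rho_\infty(\cdot-t\bar u_\infty)\|_{\dot H^{-1}}\lesssim e^{-\lambda t}$, where $\rho_*\leq\rho_\infty\leq\rho^*$ and
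$$
\rho_\infty(x):=\rho_0(x)-\Div\int_0^\infty\bigl(\rho(u-\bar u_\infty)\bigr)(s,x+s\bar u_\infty)\,ds.
$$
\end{theorem}

\begin{remark}
These are \cite[Theorems 2.3 and 2.4]{DS}. The first is stated there with $\mathbf R_0:=\|\rho_0\|_{L^\infty}(1+\cM_0/\|\rho_0\|_{L^1})$ in place of $\cM_0+\|\rho_0\|_{L^\infty}$. That form follows from ours, since $\cM_0+\|\rho_0\|_{L^\infty}\leq C\mathbf R_0$ and $(1+r/C)^C\geq1+r$ for $C\geq1$, $r\geq0$.

In the second, the rate must depend on $\rho^*$. It does so in the proof in \cite{DS}, although the statement there does not list this dependence. Indeed, $f=0$, $\rho\equiv R$, $u=R^{-1/2}e^{-|\xi|^2t/R}\xi^\perp\sin(\xi\cdot x)$ is a solution whose $\bH_0$ does not depend on $R$.
\end{remark}

\section{The homogeneous case}\label{sec:hom}

Let $\mathbb P$ be the Leray projector. Let $\Pi=\Pi_k$ be the orthogonal projector of $L^2$ onto the divergence-free fields with frequencies $|\xi|\leq k$, constants included. In Subsections \ref{ss:alg}--\ref{ss:H2}, $(f,u)$ solves the Galerkin system
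\begin{equation}\label{Gal}
f_t+v\cdot\nabla_xf+\Div_v((u-v)f)=0,\qquad u_t-\Delta u=\Pi(F-u\cdot\nabla u),\qquad u=\Pi u,
\end{equation}
with $0\leq f_0\in C_c^\infty$. Such solutions are global and smooth, and $f(t)$ has compact support. We check this, and let $k\to\infty$, in Subsection \ref{ss:constr}.

The flow of $X'=V$, $V'=u(t,X)-V$ transports the measure $f\,dx\,dv$, and
\begin{equation}\label{char}
f(t,X(t),V(t))=e^{2t}f_0(X(0),V(0)).
\end{equation}
With $S:=\int_{\R^2}v\otimes v\,f\,dv$, the moments of the Vlasov equation read
\begin{equation}\label{mom}
\partial_tn_f+\Div j_f=0,\qquad\partial_tj_f+\Div S=-F,\qquad\frac12\frac d{dt}\iint|v|^2f=\iint v\cdot(u-v)f.
\end{equation}
Testing the fluid equation with constants and with $u$, we see that mass and momentum are conserved and that $\cH'=\cE'=-\cD$.

Both \eqref{VNS} and \eqref{Gal} are invariant under the Galilean transformation
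$$
(f,u)\longmapsto\bigl(f(t,x+tu_\infty,v+u_\infty),\ u(t,x+tu_\infty)-u_\infty\bigr).
$$
\emph{Up to the end of Subsection \ref{ss:asy} we therefore assume that $u_\infty=0$, so that $\cH=\cE$.}

Finally, take $a=\langle u\rangle$ in \eqref{H} and use $\frac12|v-a|^2\leq|v-u|^2+|u-a|^2$. This gives
\begin{equation}\label{coer}
\cH\leq\iint|u-v|^2f+\int\Bigl(\frac12+n_f\Bigr)|g|^2,\qquad g:=u-\langle u\rangle.
\end{equation}

\subsection{Algebraic convergence rate for large data}\label{ss:alg}

\begin{prop}\label{pr:alg}
The solutions of \eqref{Gal} satisfy \eqref{alg}.
\end{prop}

\begin{proof}
Fix a time and partition phase space into the sets
$$
\Omega_m:=\{(x,v):\ m-1\leq|v|^2+\log_+f<m\},\qquad m=1,2,\dots
$$
On $\Omega_m$ we have $f\leq e^me^{-|v|^2}$. Split $g=g_m^\flat+g_m^\sharp$ at frequency $e^m$. By Lemma \ref{lem:F},
$$
\iint_{\Omega_m}f|g|^2\leq2\|g_m^\flat\|_{L^\infty}^2\iint_{\Omega_m}f+2\pi e^m\|g_m^\sharp\|_{L^2}^2\leq C\|\nabla u\|_{L^2}^2\Bigl(m\iint_{\Omega_m}f+e^{-m}\Bigr).
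$$
Summing over $m$, we get
\begin{equation}\label{log}
\int n_f|g|^2\leq C\|\nabla u\|_{L^2}^2\Bigl(1+\iint(1+|v|^2+\log_+f)f\Bigr).
\end{equation}
Now $\iint(1+|v|^2)f\leq\cM_0+2\cH_0$ and, by \eqref{char},
$$
\iint f\log_+f=\iint f_0\log_+(e^{2t}f_0)\leq\iint f_0\log_+f_0+2\cM_0t.
$$
Hence \eqref{coer}, \eqref{log} and Poincar\'e's inequality give $c\cH\leq(A_0+\cM_0t)\cD$. In other words, $\cH'\leq-c\cH/(A_0+\cM_0t)$, which integrates to \eqref{alg}.
\end{proof}

\subsection{Exponential decay rate for small distribution functions}\label{ss:exp}

From now on we use the weight $w(t):=e^{2\lambda t}-1$.

\begin{prop}\label{pr:exp}
There are $\lambda=\lambda(\T^2)>0$ and $\alpha=\alpha(\T^2,q,B)\in(0,1]$ such that, under \eqref{small}, the solutions of \eqref{Gal} satisfy for all $t\geq0$
\begin{gather}
4\lambda\cH\leq\cD,\qquad e^{2\lambda t}\cH(t)+\frac12\int_0^te^{2\lambda s}\cD\,ds\leq\cH_0,\label{e1}\\
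w(t)\|\nabla u(t)\|_{L^2}^2+\int_0^tw\|u\|_{H^2}^2\,ds\lesssim1,\label{e2}\\
\sup_x\int_{\R^2}(1+|v|^2)f(t,x,v)\,dv\leq\frac12.\label{e3}
\end{gather}
\end{prop}

\begin{proof}
In the first two steps we assume that $n_f\leq1$ on $[0,T]\times\T^2$, and we work on $[0,T]$.

\smallbreak\noindent\textbf{Step 1: Energy.}
By \eqref{coer} and Poincar\'e's inequality, $4\lambda\cH\leq\cD$ for some $\lambda\in(0,\frac12]$ depending only on $\T^2$. Thus $(e^{2\lambda t}\cH)'\leq-\frac12e^{2\lambda t}\cD$, which gives \eqref{e1}.

\smallbreak\noindent\textbf{Step 2: Enstrophy.}
Test the fluid equation with $-\Delta u$. The convection term drops out: with $\omega:=\operatorname{curl}u$, we have $\int(u\cdot\nabla u)\cdot\Delta u=-\int(u\cdot\nabla\omega)\,\omega=0$. By the Cauchy-Schwarz inequality and $n_f\leq1$,
$$
\frac d{dt}\|\nabla u\|_{L^2}^2+\|\Delta u\|_{L^2}^2\leq\|F\|_{L^2}^2\leq\iint|u-v|^2f.
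$$
Since $w$ and $w'$ are at most $e^{2\lambda t}$, it follows that
$$
\frac d{dt}\bigl(w\|\nabla u\|_{L^2}^2\bigr)+w\|\Delta u\|_{L^2}^2\leq e^{2\lambda t}\cD.
$$
Integrate, using $w(0)=0$, \eqref{e1} and $\|u\|_{L^2}^2\leq2\cH\leq\cD/(2\lambda)$. This gives \eqref{e2}, with right-hand side $(2+\lambda^{-1})\cH_0$.

\smallbreak\noindent\textbf{Step 3: The bootstrap.}
We have shown that if $n_f\leq1$ on $[0,T]$, then $u$ satisfies the hypothesis \eqref{hypV} of Lemma \ref{lem:V} with $L=(4+\lambda^{-1})B$. Let $\alpha$ be given by that lemma; it does not depend on $T$. The lemma with $T=0$ gives $n_{f_0}\leq\frac12$. If the continuous function $\|n_f(t)\|_{L^\infty}$ reached $1$ at a first time $T$, the lemma would give $\|n_f(T)\|_{L^\infty}\leq\frac12$, a contradiction. Hence $n_f\leq1$ at all times. So \eqref{e1} and \eqref{e2} hold globally, and the lemma gives \eqref{e3}.
\end{proof}

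\subsection{Higher order decay}\label{ss:H2}

\begin{prop}\label{pr:H2}
In the setting of Proposition \ref{pr:exp}, $\|u(t)\|_{H^2}+\|u_t(t)\|_{L^2}\lesssim e^{-\lambda t}$ for $t\geq1$.
\end{prop}

\begin{proof}
We work on $t\geq\frac12$, where $e^{2\lambda t}\lesssim w$, and set
$$
y:=\cH+\|\nabla u\|_{L^2}^2,\qquad z:=y+\|u_t\|_{L^2}^2.
$$
By \eqref{e1} and \eqref{e2}, $y\lesssim\min(1,\cD)$. By \eqref{e3}, $n_f$ and $|j_f|$ are at most $1$, while $|j_f|^2$ and $|S|^2$ are at most $\int_{\R^2}|v|^2f\,dv$. Together with Agmon's inequality \eqref{Agmon}, this gives
$$
\|F\|_{L^2}^2+\|S\|_{L^2}^2+\|u\|_{H^1}^2\lesssim y,\qquad\|u\cdot\nabla u\|_{L^2}^2\lesssim y\|u\|_{H^2}.
$$
Solving the fluid equation for $\Delta u$, then for $u_t$, and using Young's inequality, we find
\begin{equation}\label{z}
\|u\|_{H^2}^2\lesssim z\lesssim y+\|u\|_{H^2}^2,\qquad\text{hence}\qquad\int_{1/2}^\infty e^{2\lambda t}z\,dt\lesssim1
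\end{equation}
by \eqref{e1} and \eqref{e2}.

To turn this into a pointwise bound, differentiate the fluid equation in time and test with $u_t$:
\begin{equation}\label{ut}
\frac12\frac d{dt}\|u_t\|_{L^2}^2+\|\nabla u_t\|_{L^2}^2=\int F_t\cdot u_t-\int(u_t\cdot\nabla u)\cdot u_t.
\end{equation}
By \eqref{mom}, $F_t=-\Div S-F+u\Div j_f-n_fu_t$. Therefore
$$
\int F_t\cdot u_t\leq\int\bigl(S:\nabla u_t-F\cdot u_t-j_f\cdot\nabla(u\cdot u_t)\bigr)\lesssim\sqrt y\,\|u_t\|_{H^1}.
$$
The last term of \eqref{ut} is at most $\|u_t\|_{L^2}\|\nabla u\|_{L^4}\|u_t\|_{L^4}\lesssim z\|u_t\|_{H^1}$. Also, $y'\leq-2\int\Delta u\cdot u_t\lesssim z$. After absorbing $\|\nabla u_t\|_{L^2}$, we obtain
$$
z'\lesssim(1+z)z.
$$
By Gr\"onwall's lemma and \eqref{z}, $z(t)\lesssim z(s)$ whenever $t\geq1$ and $t-\frac12\leq s\leq t$. Averaging over $s$ gives $z(t)\lesssim\int_{t-1/2}^tz\,ds\lesssim e^{-2\lambda t}$.
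\end{proof}

\subsection{Large-time exponential asymptotics}\label{ss:asy}

We now check that \eqref{exp} holds for any weak solution of \eqref{VNS} with $u_\infty=0$ such that
\begin{equation}\label{three}
n_f(t)\leq1\ \text{ and }\ \cH(t)\lesssim e^{-2\lambda t}\quad(t\geq0),\qquad\|u(t)\|_{H^2}\lesssim e^{-\lambda t}\quad(t\geq1).
\end{equation}
The argument for the profile is that of \cite{HMM,DS}, and goes back to Jabin \cite{J}.

We have $\|j_f\|_{L^2}^2\leq2\cH$. Hence, for $t\geq1$, the fields $F$ and $u\cdot\nabla u$ are $O(e^{-\lambda t})$ in $L^2$. The same is then true of
$$
u_t=\Delta u+\mathbb P(F-u\cdot\nabla u),\qquad\dot u\qquad\text{and}\qquad\nabla P=\Delta u+F-\dot u.
$$
Next, $n_f(t)=n_{f_0}-\Div\int_0^tj_f\,ds$. So the profile \eqref{ninf} satisfies
$$
\|n_f(t)-n_\infty\|_{\dot H^{-1}}\leq\int_t^\infty\|j_f\|_{L^2}\,ds\lesssim e^{-\lambda t}.
$$
In particular $0\leq n_\infty\leq1$, and $n_\infty$ has mass $\cM_0\leq|\T^2|$. Finally, for any $1$-Lipschitz function $\psi(x,v)$,
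$$
\Bigl|\iint f\psi-\int n_\infty\psi(\cdot,0)\Bigr|\leq\iint|v|f+\Bigl|\int(n_f-n_\infty)\psi(\cdot,0)\Bigr|\leq\sqrt{2\cM_0\cH}+C\|n_f-n_\infty\|_{\dot H^{-1}}.
$$
This bounds $W_1$ and completes \eqref{exp}.

\subsection{Construction of the solutions}\label{ss:constr}

The range of $\Pi$ is finite dimensional. Given a continuous curve $u$ in it, \eqref{char} defines a function $f$ which is smooth and compactly supported in $(x,v)$. By Gr\"onwall's lemma for the characteristics, the map $u\mapsto F$ is Lipschitz on bounded sets for the supremum norms. So Picard iteration solves \eqref{Gal} for a short time, and the equations show that the solution is smooth in time. The energy identity bounds $u$, and hence the support and the derivatives of $f$ on bounded time intervals. The solution is therefore global.

Let $(f^k,u^k)$ be the solution with $\Pi=\Pi_k$ and data
$$
u_0^k:=\Pi_ku_0,\qquad f_0^k:=\eta_k*(f_0\mathbf 1_{|v|\leq k}),
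$$
where $\eta_k\geq0$ is a mollifier of radius $1/k$. Then $0\leq f_0^k\leq\|f_0\|_{L^\infty_{x,v}}$ and $(1+|v|^2)(f_0^k-f_0)\to0$ in $L^1_{x,v}$. Since $r\log_+r$ is locally Lipschitz, the quantities $\cM_0$, $u_\infty$, $\cH_0$ and $A_0$ of the approximate data converge to those of $(f_0,u_0)$. If \eqref{small} holds, then for large $k$ the approximate data satisfy it with $B+1$ in place of $B$. We choose $\alpha$ for that value.

Fix $T>0$. On $[0,T]$, the sequence $f^k$ is bounded by \eqref{char}. The energy identity bounds $(1+|v|^2)f^k$ in $L^\infty_tL^1_{x,v}$ and $u^k$ in $L^\infty_tL^2\cap L^2_tH^1\subset L^4_{t,x}$. Splitting the integral at $|v|^4=\int_{\R^2}|v|^2f^kdv$ gives
$$
\int_{\R^2}|v|^if^k\,dv\leq C\bigl(1+\|f^k\|_{L^\infty}\bigr)\Bigl(\int_{\R^2}|v|^2f^k\,dv\Bigr)^{(2+i)/4},\qquad i=0,1.
$$
Thus $n_{f^k}$ is bounded in $L^\infty_tL^2$, $j_{f^k}$ in $L^\infty_tL^{4/3}$, and $F^k$ in $L^2_tL^{4/3}$. Consequently $u_t^k$ is bounded in $L^2_tH^{-1}$.

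By the Aubin-Lions and Ascoli theorems, along a subsequence, $u^k\to u$ in $L^2((0,T)\times\T^2)$ for every $T$, and for every $t$ we have $u^k(t)\rightharpoonup u(t)$ in $L^2$ and $f^k(t)\rightharpoonup f(t)$ weakly-$*$ in $L^\infty_{x,v}$. As the second moments are bounded, $n_{f^k}(t)$ and $j_{f^k}(t)$ converge weakly to $n_f(t)$ and $j_f(t)$. Each nonlinear term is the product of $u^k$ with a sequence converging weakly in $L^2_{loc}$. So $(f,u)$ solves \eqref{VNS} for some $P$. It conserves mass and momentum, and it lies in the uniqueness class of Theorem \ref{th:uniq}.

By weak lower semicontinuity, Proposition \ref{pr:alg} gives \eqref{alg}. Under \eqref{small}, Propositions \ref{pr:exp} and \ref{pr:H2} likewise give \eqref{three} in the frame moving with velocity $u_\infty$. Theorems \ref{th:alg} and \ref{th:exp} are proved.\qed

\section{The inhomogeneous case}

The kinetic arguments do not involve $\rho$, so only the fluid estimates and the compactness argument need changes. The Galerkin system now consists of the Vlasov equation and
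\begin{equation}\label{IGal}
\rho_t+u\cdot\nabla\rho=0,\qquad\Pi(\rho u_t)-\Delta u=\Pi G,\qquad G:=F-\rho u\cdot\nabla u,\qquad u=\Pi u,
\end{equation}
with $\rho_0$ smooth and positive. The upper and lower bounds of $\rho_0$ are propagated. As before, the masses and the total momentum are conserved, $\bH'=\bE'=-\cD$, and in the estimates we may assume that $\bar u_\infty=0$.

\subsection{Decay estimates}

Taking $a=\langle u\rangle$ in the definition of $\bH$ gives
\begin{equation}\label{Icoer}
\bH\leq\iint|u-v|^2f+\int\Bigl(\frac\rho2+n_f\Bigr)|g|^2.
\end{equation}
With this in place of \eqref{coer}, the proof of Proposition \ref{pr:alg} yields $c\bH\leq(\mathbf A_0+\cM_0t)\cD$, and hence the rate in Theorem \ref{th:alg:in}.

We turn to the setting of Theorem \ref{th:exp:in}. The time-weighted estimates below are of the kind used for inhomogeneous fluids in \cite{PZZ}.

\smallbreak\noindent\emph{Proposition \ref{pr:exp} holds for \eqref{IGal}.}
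Assume that $n_f\leq1$ on $[0,T]$. By \eqref{Icoer}, Step 1 is valid with $\lambda=c/(1+\rho^*)$. In particular $\|u\|_{L^2}^2\lesssim\min(1,\cD)$. In Step 2, we test \eqref{IGal} with $u_t$, and also solve it for $\Delta u$:
$$
\frac d{dt}\|\nabla u\|_{L^2}^2+\|\sqrt\rho\,u_t\|_{L^2}^2\lesssim\|G\|_{L^2}^2,\qquad\|u\|_{H^2}^2\lesssim\cD+\|\sqrt\rho\,u_t\|_{L^2}^2+\|G\|_{L^2}^2.
$$
By \eqref{Agmon}, $\|G\|_{L^2}^2\lesssim\cD+\|u\|_{H^2}\|\nabla u\|_{L^2}^2$. Young's inequality then gives, for some $\varepsilon\gtrsim1$,
$$
\frac d{dt}\|\nabla u\|_{L^2}^2+\varepsilon\|u\|_{H^2}^2\lesssim\cD+\cD\|\nabla u\|_{L^2}^2.
$$
Multiplying by $w$, we get
$$
\frac d{dt}\bigl(w\|\nabla u\|_{L^2}^2\bigr)+\varepsilon w\|u\|_{H^2}^2\lesssim e^{2\lambda t}\cD+\cD\,w\|\nabla u\|_{L^2}^2.
$$
Now \eqref{e2} follows from Gr\"onwall's lemma and \eqref{e1}. Step 3 is unchanged, with $L$ depending on $\T^2,B,\rho_*,\rho^*$.

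\smallbreak\noindent\emph{Proposition \ref{pr:H2} holds for \eqref{IGal}.}
Set $y:=\bH+\|\nabla u\|_{L^2}^2$ and $z:=y+\|\sqrt\rho\,u_t\|_{L^2}^2$. Since
\begin{equation}\label{inv}
\rho_*\|h\|_{L^2}\leq\|\Pi(\rho h)\|_{L^2}\leq\rho^*\|h\|_{L^2}\qquad\text{whenever }h=\Pi h,
\end{equation}
the proof of \eqref{z} is the same. Using $\rho_t=-\Div(\rho u)$, we find that \eqref{ut} becomes
$$
\frac12\frac d{dt}\|\sqrt\rho\,u_t\|_{L^2}^2+\|\nabla u_t\|_{L^2}^2=\int F_t\cdot u_t-\int\rho(u_t\cdot\nabla u)\cdot u_t-\int\rho u\cdot\nabla(\dot u\cdot u_t).
$$
Only the last term is new. It is bounded by a constant times
\begin{multline*}
\int\Bigl(|u||u_t||\nabla u_t|+|u|^2|\nabla u||\nabla u_t|+|u|^2|\nabla^2u||u_t|+|u||\nabla u|^2|u_t|\Bigr)\\
\lesssim\Bigl(\|u\|_{L^\infty}\|u_t\|_{L^2}+\|u\|_{L^\infty}^2\|u\|_{H^2}+\|u\|_{L^4}\|\nabla u\|_{L^4}^2\Bigr)\|u_t\|_{H^1}\lesssim z\|u_t\|_{H^1}.
\end{multline*}
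Here we used that, for $t\geq\frac12$, $\|u\|_{L^4}\lesssim1$ and $\|u\|_{L^\infty}+\|u\|_{L^\infty}^2\lesssim\|u\|_{H^2}\lesssim\sqrt z$. So again $z'\lesssim(1+z)z$, and the proof ends as before.

\subsection{Construction of the solutions and asymptotics}

We approximate $(f_0,u_0)$ as in Subsection \ref{ss:constr}, and take for $\rho_0^k$ a mollification of $\rho_0+1/k$. The operator $h\mapsto\Pi(\rho h)$ is invertible on the range of $\Pi$, by \eqref{inv} with $\rho_*=1/k$. Hence the same iteration gives global smooth solutions $(f^k,\rho^k,u^k)$.

Because vacuum is allowed, we replace the Aubin-Lions theorem by a standard weak continuity argument, in the spirit of \cite{Li}. Fix $T>0$. The energy identity and the inequality
$$
|\langle u\rangle|\int\rho\leq\Bigl|\int\rho u\Bigr|+\|\rho\|_{L^\infty}\|u-\langle u\rangle\|_{L^1}
$$
show that $u^k$ is bounded in $L^2_tH^1$. The bounds on $f^k$, $n_{f^k}$, $j_{f^k}$ and $F^k$ are as before. Extract weak limits $(f,\rho,u)$, and let $h^k$ be any of
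$$
\rho^k,\qquad n_{f^k},\qquad\int_{\R^2}f^k\psi(v)\,dv\quad(\psi\in C_c^\infty),\qquad\Pi_k(\rho^ku^k).
$$
Then $h^k$ is bounded in $L^\infty_tL^2$. By the equations in conservative form, $\partial_th^k$ is bounded in $L^2_tH^{-3}$. So, along a subsequence, $h^k$ converges to some $h$ in $C([0,T];H^{-1})$, and therefore $h^ku^k\to hu$ in distributions.

The first three choices identify the limits of $\rho^ku^k$, $n_{f^k}u^k$ and $f^ku^k$. For the fourth, the limit must then be $h=\mathbb P(\rho u)$, and so
$$
\int_0^T\!\!\int\rho^k|u^k|^2=\int_0^T\!\!\int\Pi_k(\rho^ku^k)\cdot u^k\longrightarrow\int_0^T\!\!\int\rho|u|^2.
$$
Expanding the square, we deduce that $\sqrt{\rho^k}(u^k-u)\to0$ in $L^2_{t,x}$. Thus $\rho^ku^k\otimes u^k\to\rho u\otimes u$ in distributions, and $(f,\rho,u)$ solves \eqref{IVNS} for some $P$.

The functions $\rho^k(t)$ and $f^k(t)$ converge weakly for every $t$. Along a subsequence, $\rho^ku^k(t)\rightharpoonup\rho u(t)$ in $L^2$ for almost every $t$. On the remaining null set of times we define $\rho u(t)$ as a weak limit point of $\rho^ku^k(t)$. The function $(r,p)\mapsto|p|^2/r$ is convex and lower semicontinuous. Applying this to $(\rho^k,\rho^ku^k)$ and to $(f^k,(u^k-v)f^k)$, we may pass to the limit in the energy inequality and in the bound on $\bH$. This proves Theorem \ref{th:alg:in}.

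In the setting of Theorem \ref{th:exp:in}, work in the frame where $\bar u_\infty=0$. The limit satisfies \eqref{three} with $\bH$ in place of $\cH$, and $u_t\in L^\infty(1,\infty;L^2)$. For $t\geq1$, the momentum equation can therefore be written as
$$
\mathbb P(\rho u_t)=\Delta u+\mathbb PG,\qquad\nabla P=\Delta u+F-\rho\dot u.
$$
By \eqref{inv} with $\mathbb P$ in place of $\Pi$, these relations determine $u_t$, $\dot u$ and $\nabla P$ at each time and show that they are $O(e^{-\lambda t})$ in $L^2$. The rest of Subsection \ref{ss:asy} is unchanged. Lastly, $\rho(t)=\rho_0-\Div\int_0^t\rho u\,ds$ and $\|\rho u\|_{L^2}^2\leq2\rho^*\bH$, so that
$$
\|\rho(t)-\rho_\infty\|_{\dot H^{-1}}\leq\int_t^\infty\|\rho u\|_{L^2}\,ds\lesssim e^{-\lambda t}.
$$
The bounds on $\rho$ pass to $\rho_\infty$, and Theorem \ref{th:exp:in} is proved.\qed

\appendix

\section{A density estimate for the Vlasov equation}

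The following lemma is about the linear Vlasov equation in a given field $u$. Recall that $w(s)=e^{2\lambda s}-1$.

\begin{lemma}\label{lem:V}
Let $q>4$ and $B,L,\lambda>0$. There is $\alpha\in(0,1]$, depending only on these numbers and on $\T^2$, with the following property. Let $T\geq0$, and let $u$ be a smooth vector field on $[0,T]\times\T^2$ such that
\begin{equation}\label{hypV}
\sup_{[0,T]}\|u\|_{L^2}^2+\int_0^Tw\|u\|_{H^2}^2\,ds\leq L.
\end{equation}
Let $f$ solve $f_t+v\cdot\nabla_xf+\Div_v((u-v)f)=0$, with smooth data $0\leq f_0\leq\min(\alpha,B|v|^{-q})$. Then
$$
\int_{\R^2}(1+|v|^2)f(t,x,v)\,dv\leq\frac12\qquad\text{on }[0,T]\times\T^2.
$$
\end{lemma}

\begin{proof}
By \eqref{Agmon} and H\"older's inequality,
$$
\int_0^T\|u\|_{L^\infty}\,ds\leq CL^{1/2}\Bigl(\int_0^\infty w^{-1/3}\,ds\Bigr)^{3/4}=:U<\infty.
$$
Let $\gamma(s):=C_0\sqrt{1+s}\,\|\Delta u(s)\|_{L^2}$, with $C_0$ as in \eqref{loglip}. Choose $\tau=\tau(\T^2,L,\lambda)>0$ so large that $C_0^2L\int_\tau^\infty(1+s)w^{-1}ds\leq\frac14$. Fix $(t,x)$ and put $\sigma:=\min(t,\tau)$. By the Cauchy-Schwarz inequality,
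\begin{equation}\label{gamma}
\int_\sigma^t\gamma\,ds\leq\frac12.
\end{equation}

\smallbreak\noindent\textbf{Step 1: One characteristic.}
View $u$ and $f$ as periodic in $x\in\R^2$. Let $X_v$ solve $X''+X'=u(s,X)$ with $X(t)=x$ and $X'(t)=v$, and set $W_v(s):=e^sX_v'(s)$. Then $W_v'=e^su(s,X_v)$ and $W_v(t)=e^tv$. Hence
\begin{equation}\label{one}
|v|\leq|W_v(0)|+U,\qquad|W_v(\sigma)|\leq|W_v(0)|+e^\tau U.
\end{equation}

\smallbreak\noindent\textbf{Step 2: Two characteristics.}
Given $v,\tilde v\in\R^2$, let $\delta:=\max_{[\sigma,t]}|W_v-W_{\tilde v}|$. The two curves meet at time $t$, so
$$
|X_v(s)-X_{\tilde v}(s)|\leq\int_s^t\delta e^{-r}\,dr\leq\delta e^{-s}\qquad(\sigma\leq s\leq t).
$$
By \eqref{loglip}, $|W_v'-W_{\tilde v}'|\leq(\delta+1)\gamma$ on $[\sigma,t]$. Then \eqref{gamma} gives $\delta\leq|W_v(\sigma)-W_{\tilde v}(\sigma)|+\frac12(\delta+1)$, and therefore
\begin{equation}\label{two}
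e^t|v-\tilde v|\leq\delta\leq1+2|W_v(\sigma)|+2|W_{\tilde v}(\sigma)|.
\end{equation}

\smallbreak\noindent\textbf{Step 3: Level sets.}
By \eqref{char}, $f(t,x,v)=e^{2t}f_0(X_v(0),W_v(0))$. For $\ell>0$, let
$$
E_\ell:=\{v:\ f(t,x,v)>e^{2t}\ell\},\qquad R_\ell:=1+e^\tau U+(B/\ell)^{1/q}.
$$
The set $E_\ell$ is empty if $\ell\geq\alpha$, and $|W_v(0)|\leq(B/\ell)^{1/q}$ for all $v\in E_\ell$. By \eqref{one}, $1+|v|^2\leq R_\ell^2$ on $E_\ell$. By \eqref{one} and \eqref{two}, $E_\ell$ has diameter at most $4e^{-t}R_\ell$, and hence area at most $16e^{-2t}R_\ell^2$. Consequently,
$$
\int_{\R^2}(1+|v|^2)f(t,x,v)\,dv=e^{2t}\int_0^\alpha\!\!\int_{E_\ell}(1+|v|^2)\,dv\,d\ell\leq16\int_0^\alpha R_\ell^4\,d\ell.
$$
Since $q>4$, the function $R_\ell^4$ is integrable at $\ell=0$. The right-hand side is thus at most $\frac12$ for small $\alpha$.
\end{proof}

\section{Technical lemmas}

Besides the inequalities of Poincar\'e and Ladyzhenskaya (the latter being $\|h\|_{L^4}^2\leq C\|h\|_{L^2}\|h\|_{H^1}$), we used Agmon's inequality on $\T^2$,
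\begin{equation}\label{Agmon}
\|h\|_{L^\infty}^2\leq C\|h\|_{L^2}\|h\|_{H^2},
\end{equation}
and the following standard frequency splitting.

\begin{lemma}\label{lem:F}
Let $g$ be smooth on $\T^2$ with mean zero, and let $s\geq0$. Write $g=g_s^\flat+g_s^\sharp$, where $g_s^\flat$ contains the Fourier modes $e^{i\xi\cdot x}$ with $|\xi|\leq e^s$. Then
$$
\|g_s^\flat\|_{L^\infty}\leq C\sqrt{1+s}\,\|\nabla g\|_{L^2},\qquad\|g_s^\sharp\|_{L^2}\leq e^{-s}\|\nabla g\|_{L^2},\qquad\|g_s^\sharp\|_{L^\infty}\leq Ce^{-s}\|\Delta g\|_{L^2}.
$$
Moreover, there is $C_0=C_0(\T^2)$ such that, for every smooth periodic $u$, all $x,\tilde x\in\R^2$ and all $s\geq0$,
\begin{equation}\label{loglip}
|u(x)-u(\tilde x)|\leq C_0\sqrt{1+s}\,\|\Delta u\|_{L^2}\bigl(|x-\tilde x|+e^{-s}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The $L^2$ bound follows from Plancherel's theorem. The two $L^\infty$ bounds follow from the Cauchy-Schwarz inequality and the lattice sums
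$$
\sum_{0<|\xi|\leq e^s}|\xi|^{-2}\leq C(1+s),\qquad\sum_{|\xi|>e^s}|\xi|^{-4}\leq Ce^{-2s}.
$$
For \eqref{loglip}, take $g=u-\langle u\rangle$ and write $|u(x)-u(\tilde x)|\leq\|\nabla g_s^\flat\|_{L^\infty}|x-\tilde x|+2\|g_s^\sharp\|_{L^\infty}$. Then apply the first bound to $\nabla g$ and the third to $g$.
\end{proof}

\end{document}
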